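# A short proof of Levin's universal acyclic resolution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Levin's theorem on universal acyclic resolutions for finitely generated coefficient groups. The resolution is an inverse limit of skeleta of nerves of closed covers. Acyclicity and the bounds on cohomological dimension both come from one lemma, which reads the classical obstruction cocycle as a Čech cocycle. We also show that the restriction $k\ge 2$ in the theorem cannot be omitted, answering a question of Levin.

## 1. Introduction

A *compactum* is a compact metric space. Cohomology is Čech cohomology, and homology is integral singular homology. We write $\dim_G X\le k$ if $H^q(X,A;G)=0$ for all $q>k$ and all closed $A\subset X$.

A map is *$G$-acyclic* if its fibres have trivial reduced cohomology with coefficients in $G$. A compactum is $UV^l$ if, whenever it is embedded in an ANR, each neighbourhood $O$ contains a neighbourhood $O'$ such that $O'\hookrightarrow O$ is trivial on $\pi_j$ for $j\le l$. A *$UV^l$-map* is a map with $UV^l$ fibres.

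**Theorem** (Levin [L1]). *For every compactum $X$ and every integer $n\ge2$ there are a compactum $Z$ with $\dim Z\le n$ and a surjective $UV^{n-1}$-map $r:Z\to X$ with the following property. For every finitely generated abelian group $G$ and every integer $k\ge2$ such that $\dim_GX\le k\le n$, we have $\dim_GZ\le k$ and $r$ is $G$-acyclic.*

### Previous work

The theorem extends the cell-like resolution theorem of Edwards and Walsh [E, W] and Dranishnikov's $\mathbb Z/p$-acyclic resolution theorem [D1]. Levin also proved versions for arbitrary groups, one assuming $\dim_{\mathbb Z}X\le n$ [L2] and one allowing $\dim Z\le n+1$ [L3]. Tonić [T] and Rubin and Tonić [RT] simplified the proofs of the classical resolution theorems, which do not ask for bounds $\dim_GZ\le k$ with $k<n$. To my knowledge, Levin's proof is the only previous proof of the theorem above.

At each stage, that proof builds a "standard resolution" of an $n$-skeleton from iterated mapping cylinders. A second induction attaches cells in dimensions above $n$ to obtain a complex of Edwards–Walsh type. Bockstein theory and an extension theorem for infinite-dimensional compacta then give a lift of $X$ to this complex. Finally, $r$ is extracted from two inverse sequences that commute only in a combinatorial sense. Several of these steps are imported from [L2].

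### What is new

The proof below makes three simplifications.

1. **One lemma replaces the Edwards–Walsh complexes and the lifting of $X$.** Lemma 2 makes an obstruction cocycle divisible by $m$ after refining a cover. In degree $n$ it gives acyclicity. In degrees $k,\dots,n-1$ it gives the dimension bound. No homotopy groups have to be killed, and neither the Bockstein theorem nor the extension theorem is needed.
2. **One formula replaces the standard resolution.** The auxiliary space is the union of a graph and a product.
3. **One inverse sequence suffices.** With closed covers, each point of $X$ determines a simplex of each nerve, and the bonding maps respect these simplices exactly. The map $r$ and its fibres can then be read off directly.

I keep from the earlier proofs the plan of taking a limit of $n$-skeleta and solving countably many extension problems one at a time. Obtaining acyclicity from divisibility goes back to Dranishnikov. Applying Serre's theorem to a space over the $n$-skeleton is Levin's idea, as is treating $\mathbb Z$ as $\mathbb Z/0$.

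The proof occupies Sections 3–5 and uses no resolution theorem. Section 6, which the proof does not need, shows that the theorem fails for $k=1$.

## 2. Standard facts

For $m\ge0$ put $\mathbb Z_m=\mathbb Z/m\mathbb Z$, so that $\mathbb Z_0=\mathbb Z$. Let $\mathcal C_m$ be the class of finitely generated abelian groups annihilated by a positive power of $m$. In particular, $\mathcal C_0$ consists of all finitely generated abelian groups.

Besides elementary homotopy theory and the continuity of Čech cohomology, we use the following facts.

**(A)** For a compactum $Y$ and $k\ge1$, the inequality $\dim_GY\le k$ holds if and only if $H^k(Y;G)\to H^k(A;G)$ is onto for every closed $A\subset Y$. Equivalently, every map $A\to K(G,k)$ extends over $Y$. The inequality passes to closed subsets [D4, Theorem 1.1 and Corollary 1.2].

**(B)** If $\dim_{\mathbb Z_m}Y\le k$, then $\dim_GY\le k$ for every $G\in\mathcal C_m$.

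It is enough to check this for cyclic $G$. For $d\ge1$, the coefficient sequence shows that $H^q(Y,A;\mathbb Z_d)=0$ exactly when multiplication by $d$ is surjective on $H^q(Y,A;\mathbb Z)$ and injective on $H^{q+1}(Y,A;\mathbb Z)$. If $m\geq 1$, this condition passes from $m$ to every divisor of a power of $m$. If $m=0$, both integral groups vanish for $q>k$.

**(C)** (Serre [S].) If $Y$ is simply connected, then $\pi_j(Y)\in\mathcal C_m$ for all $2\le j\le l$ if and only if $H_j(Y)\in\mathcal C_m$ for all $2\le j\le l$.

**(D)** On a compactum, the Čech cohomology of a presheaf equals the cohomology of its associated sheaf. For a sheaf $\mathcal F$ on a locally compact space $Y$ and an open set $O\subset Y$, the sequence
$$H^q_c(O;\mathcal F)\to H^q_c(Y;\mathcal F)\to H^q_c(Y\setminus O;\mathcal F)$$
is exact [G, Chapter II, §§4.10 and 5.10].

## 3. Covers and the refinement lemma

Fix a nonempty compactum $X$ and an integer $n\ge2$.

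A *cover* means a finite set $\mathcal U$ of nonempty **closed** subsets of $X$ whose interiors cover $X$. A *simplex of $\mathcal U$* is a nonempty subset $\sigma\subset\mathcal U$ whose members have nonempty intersection $\cap\sigma$. We identify it with the corresponding geometric simplex of the nerve. Write $\mathcal U^j$ for the $j$-skeleton of the nerve and $\sigma^j$ for the $j$-skeleton of $\sigma$.

For nonempty $A\subset X$ put
$$\mathcal U(A)=\{U\in\mathcal U: A\subset U\},\qquad \mathcal U^j(A)=\mathcal U(A)^j .$$
The set $\mathcal U(A)$ is a simplex or is empty, and it grows as $A$ shrinks. For a point $x$, the polyhedron $\mathcal U^n(x)$ is the $n$-skeleton of a simplex, so it is nonempty and $(n-1)$-connected.

Call a map $g:\mathcal V^j\to\mathcal U^l$ *fibrewise* if
$$g(\mathcal V^j(x))\subset\mathcal U^l(x)\quad\text{for all }x\in X .$$
Since $\tau\subset\mathcal V(x)$ exactly when $x\in\cap\tau$, this is equivalent to requiring $g(\tau)\subset\mathcal U^l(\cap\tau)$ for every simplex $\tau$ of $\mathcal V^j$.

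Composites of fibrewise maps are fibrewise. If $\mathcal W$ refines $\mathcal V$, choosing for each $W\in\mathcal W$ a member of $\mathcal V$ that contains it defines a simplicial *projection* of nerves. Its restrictions $\mathcal W^j\to\mathcal V^j$ are fibrewise.

We need a standard vanishing statement, whose proof we include. Let $\sigma\mapsto G_\sigma$ be a covariant functor from the simplices of $\mathcal U$, ordered by inclusion, to abelian groups. Put $F(A)=G_{\mathcal U(A)}$, with $F(A)=0$ if $A$ or $\mathcal U(A)$ is empty. This is a presheaf defined on all subsets of $X$. An alternating Čech cochain of a cover $\mathcal V$ assigns to each oriented simplex $\tau$ of the given dimension an element of $F(\cap\tau)$.

**Lemma 1.** *If $\dim_{G_\sigma}X\le j$ for all $\sigma$, then every Čech $(j+1)$-cocycle of a cover with coefficients in $F$ becomes a coboundary on some finer cover.*

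*Proof.* Every cover is refined by an open cover, namely its interiors. Every open cover is refined by a cover consisting of small closed balls. So by (D) it suffices to show that $H^{j+1}(X;\mathcal F)=0$, where $\mathcal F$ is the sheaf associated with $F$ on open sets.

Partition $X$ into the locally closed sets
$$X_\sigma=\bigcap_{U\in\sigma}\operatorname{int}U\ \setminus\ \bigcup_{U\notin\sigma}\operatorname{int}U .$$
Every open set $O\subset\cap\sigma$ that meets $X_\sigma$ has $\mathcal U(O)=\sigma$. Hence $\mathcal F|X_\sigma$ is the constant sheaf $G_\sigma$, and (A) gives
$$H_c^{j+1}(X_\sigma;\mathcal F)=H^{j+1}(\overline{X_\sigma},\overline{X_\sigma}\setminus X_\sigma;G_\sigma)=0 .$$
List the $X_\sigma$ in order of nonincreasing $\dim\sigma$. The union of each initial segment of this list is open. Adding one set at a time and using the exact sequence in (D), we get $H^{j+1}(X;\mathcal F)=0$. ∎

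Now let $\rho:E\to\mathcal U^n$ be any map. Put $E_\sigma=\rho^{-1}(\sigma^n)$ for each simplex $\sigma$ of $\mathcal U$, and put $E(A)=\rho^{-1}(\mathcal U^n(A))$. Call $s:\mathcal V^j\to E$ *fibrewise* if $\rho s$ is fibrewise, that is, if $s(\tau)\subset E(\cap\tau)$ for every simplex $\tau$ of $\mathcal V^j$. In that case $s(\partial\tau)\subset E(\cap\tau)$ for every $(j+1)$-simplex $\tau$ of $\mathcal V$.

**Lemma 2** (Refinement). *Let $j\ge2$ and $\dim_{\mathbb Z_m}X\le j$. Suppose that every $E_\sigma$ is simply connected with finitely generated $\pi_j$, and that there is a fibrewise map $\mathcal V^j\to E$. Then there are a cover $\mathcal W$ and a fibrewise map $s:\mathcal W^j\to E$ such that*
$$[s|\partial\tau]\in m\,\pi_j(E(\cap\tau))\quad\text{for every $(j+1)$-simplex $\tau$ of $\mathcal W$.}$$

*Proof.* A fibrewise map $s:\mathcal V^j\to E$ has an obstruction cochain
$$c_s(\tau)=[s|\partial\tau]\in\pi_j(E(\cap\tau)).$$
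Base points are irrelevant by simple connectivity. Thus $c_s$ is a Čech $(j+1)$-cochain with coefficients in the presheaf defined by $\sigma\mapsto\pi_j(E_\sigma)$. It has the three usual properties.

* It is a cocycle. For a $(j+2)$-simplex $\omega$, the identity $\delta c_s(\omega)=0$ is the classical cocycle identity for the map $s:\omega^j\to E(\cap\omega)$.
* For a projection $\lambda$ we have $c_{s\lambda}=\lambda^*c_s$.
* For any $j$-cochain $d$, we can redefine $s$ on each $j$-simplex $\eta$, relative to $\partial\eta$ and inside $E(\cap\eta)$, by adding a sphere that represents $-d(\eta)$. The new map is fibrewise and has obstruction $c_s-\delta d$.

By (B), Lemma 1 applies to $G_\sigma=\pi_j(E_\sigma)/m\,\pi_j(E_\sigma)$. So after composing $s$ with a projection from a finer cover $\mathcal W$, we have $c_s\equiv\delta d\pmod m$ for some cochain $d$. Now redefine $s$ using $d$. ∎

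## 4. Two applications

**Lemma 3** (Acyclicity). *Suppose $\dim_{\mathbb Z_m}X\le n$. For every cover $\mathcal U$ there are a cover $\mathcal V$ and a fibrewise map $g:\mathcal V^n\to\mathcal U^n$ such that*
$$g^*:H^n(\mathcal U^n(x);\mathbb Z_m)\to H^n(\mathcal V^n(x);\mathbb Z_m)$$
*is zero for every $x\in X$.*

*Proof.* Apply Lemma 2 with $j=n$, $E=\mathcal U^n$ and $\rho=\mathrm{id}$, starting from the identity map. Call the resulting map $g:\mathcal V^n\to\mathcal U^n$.

The group $H_n(\mathcal V^n(x))$ is generated by the boundaries of the $(n+1)$-faces $\tau$ of the simplex $\mathcal V(x)$. For these faces $\mathcal U^n(\cap\tau)\subset\mathcal U^n(x)$. Hence $g_*$ maps $H_n(\mathcal V^n(x))$ into $mH_n(\mathcal U^n(x))$. Both spaces are $(n-1)$-connected, so for them $H^n(-;\mathbb Z_m)=\operatorname{Hom}(H_n(-),\mathbb Z_m)$. Therefore $g^*=0$. ∎

**Lemma 4** (Extension). *Suppose $\dim_{\mathbb Z_m}X\le k$, where $2\le k\le n$. Let $\mathcal U$ be a cover, let $C\subset\mathcal U^n$ be closed, and let $\alpha\in H^k(C;\mathbb Z_m)$. Then there are a cover $\mathcal V$ and a fibrewise map $g:\mathcal V^n\to\mathcal U^n$ such that the class $g^*\alpha\in H^k(g^{-1}C;\mathbb Z_m)$ extends over $\mathcal V^n$.*

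*Proof.* Let $B$ be a CW complex of type $K(\mathbb Z_m,k)$ whose $(k-1)$-skeleton is a point. Represent $\alpha$ by a map $C\to B$ and extend it to a map $f$ on a neighbourhood of $C$. Subdivide $\mathcal U^n$ so finely that $f$ is defined on the union $N$ of the closed simplices that meet $C$. Let $M$ be the union of the closed simplices that miss $C$. Define
$$E=\{(y,f(y)):y\in N\}\ \cup\ (M\times B)\ \subset\ \mathcal U^n\times B,$$
with coordinate projections $\rho:E\to\mathcal U^n$ and $\varphi:E\to B$.

Over $C$ we have $\varphi=f\rho$. It therefore suffices to find a fibrewise map $s:\mathcal V^n\to E$. Then $g=\rho s$ is fibrewise, and $\varphi s$ represents an extension of $g^*\alpha$.

*Claim. Every $E_\sigma$ is $(k-1)$-connected, and $\pi_j(E_\sigma)\in\mathcal C_m$ for $2\le j<n$.*

Put $T=\sigma^n$, $M_T=M\cap T$ and $N_T=N\cap T$. Let $D\supset B$ be the reduced cone on $B$, and put
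$$\widehat E=E_\sigma\cup(M_T\times D)\subset T\times D .$$
This space is $M_T\times D$ with $N_T$ attached along the subcomplex $N_T\cap M_T$ by $y\mapsto(y,f(y))$. Since $D$ is contractible, the gluing lemma for homotopy equivalences shows that $\widehat E\to T$ is a homotopy equivalence. So $\widehat E$ is $(n-1)$-connected.

On the other hand, $\widehat E$ is obtained from $E_\sigma$ by attaching the cells of $M_T\times(D\setminus B)$. These all have dimension at least $k+1$. Hence $E_\sigma$ is $(k-1)$-connected, and in particular simply connected. For $0<j<n$, excision gives an exact sequence
$$H_{j+1}(M_T\times D,\,M_T\times B)\longrightarrow H_j(E_\sigma)\longrightarrow H_j(\widehat E)=0 .$$
By (C), all the groups $H_i(D,B)=\widetilde H_{i-1}(B)$ lie in $\mathcal C_m$. Since $M_T$ is a finite complex, the Künneth formula puts the left-hand group in $\mathcal C_m$. Thus $H_j(E_\sigma)\in\mathcal C_m$ for $0<j<n$, and (C) proves the claim.

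Since the $E_\sigma$ are $(k-1)$-connected, induction over skeleta gives a map $\mathcal U^k\to E$ that sends each simplex $\tau$ into $E_\tau$. This map is fibrewise.

Suppose we have a fibrewise map $\mathcal V^j\to E$ with $k\le j<n$. Choose $t\ge1$ such that $m^t$ annihilates the finitely many groups $\pi_j(E_\sigma)$. By (B), $\dim_{\mathbb Z_{m^t}}X\le k\le j$. Lemma 2, with $m^t$ in place of $m$, gives a fibrewise map $s:\mathcal W^j\to E$ such that $s|\partial\tau$ is null-homotopic in $E(\cap\tau)$ for every $(j+1)$-simplex $\tau$. So $s$ extends to a fibrewise map $\mathcal W^{j+1}\to E$. After $n-k$ such steps we have the required map. ∎

## 5. Proof of the Theorem

Call a pair $(m,k)$ *admissible* if $m\ge0$, $2\le k\le n$ and $\dim_{\mathbb Z_m}X\le k$. A finitely generated abelian group is a finite direct sum of cyclic groups, and cohomology is additive in the coefficients. So it suffices to treat $G=\mathbb Z_m$ for all admissible pairs $(m,k)$ simultaneously.

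**The inverse sequence.** We construct covers $\mathcal U_i$ of mesh less than $1/i$, and fibrewise maps $L_{i+1}\to L_i$, where $L_i=\mathcal U_i^n$. Write $L_i(x)=\mathcal U_i^n(x)$. Start with any $\mathcal U_1$ of mesh less than $1$. Step $i$ will construct $L_{i+1}\to L_i$.

A *task on $L_a$* consists of an admissible pair $(m,k)$, a subcomplex $C$ of an iterated barycentric subdivision of $L_a$, and a class $\alpha\in H^k(C;\mathbb Z_m)$. There are at most countably many tasks on $L_a$. Once $L_a$ is built, list them and assign the $b$-th to step $2^a(2b-1)$. Each step receives at most one task.

Suppose step $i$ has a task $(m,k,C,\alpha)$ on $L_a$, and let $h:L_i\to L_a$ be the composite bonding map. Define the next bonding map as a composite
$$L_{i+1}\longrightarrow\mathcal W^n\longrightarrow\mathcal V^n\longrightarrow L_i .$$
The right-hand map comes from Lemma 4, applied to $h^{-1}C$ and $h^*\alpha$. The middle map comes from Lemma 3. The left-hand map is a projection from a refinement $\mathcal U_{i+1}$ of $\mathcal W$ of mesh less than $1/(i+1)$. Then:

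1. the pull-back of $\alpha$ to the preimage of $C$ in $L_{i+1}$ extends over $L_{i+1}$;
2. $H^n(L_i(x);\mathbb Z_m)\to H^n(L_{i+1}(x);\mathbb Z_m)$ is zero for every $x$.

If step $i$ has no task, use only a projection from a refinement of mesh less than $1/(i+1)$.

Let $Z=\varprojlim L_i$, with projections $p_i:Z\to L_i$. This is a compactum with $\dim Z\le n$.

**The map $r$.** For $z\in Z$, the set $\{x:p_i(z)\in L_i(x)\}$ equals $\cap\tau$, where $\tau$ is the smallest simplex of $\mathcal U_i$ containing $p_i(z)$. So it is nonempty, compact and of diameter less than $1/i$. These sets decrease with $i$ because the bonding maps are fibrewise. Let $r(z)$ be their unique common point.

Each set
$$\{(y,x)\in L_i\times X: y\in L_i(x)\}=\bigcup_{\dim\tau\le n}\tau\times(\cap\tau)$$
is closed. Hence $r$ has closed graph and is continuous. By its definition,
$$r^{-1}(x)=\varprojlim L_i(x).$$
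This limit is nonempty, so $r$ is surjective.

**The fibres are $UV^{n-1}$.** Embed $r^{-1}(x)$ in an ANR and let $O$ be an open neighbourhood. By the standard properties of maps from inverse limits to ANRs [MS, Chapter I], the inclusion $r^{-1}(x)\hookrightarrow O$ factors up to homotopy through some $L_i(x)$. As $L_i(x)$ and $O$ are ANRs, this homotopy factorization extends to a smaller neighbourhood $O'$. Since $L_i(x)$ is $(n-1)$-connected, $O'\hookrightarrow O$ is trivial on $\pi_j$ for $j\le n-1$.

**Acyclicity.** Let $(m,k)$ be admissible. By continuity,
$$\widetilde H^q(r^{-1}(x);\mathbb Z_m)=\varinjlim \widetilde H^q(L_i(x);\mathbb Z_m).$$
For $q\ne n$ every term is zero. The pair $(m,k)$ occurs in a task on every $L_a$, so property 2 holds for infinitely many $i$. Thus the limit is zero for $q=n$ as well.

**The dimension bound.** Let $(m,k)$ be admissible, let $A\subset Z$ be closed, and let $\beta\in H^k(A;\mathbb Z_m)$. Since $A=\varprojlim p_a(A)$, the class $\beta$ is pulled back from some $p_a(A)$. The set $p_a(A)$ is a decreasing intersection of subcomplexes of iterated barycentric subdivisions of $L_a$. By continuity again, $\beta$ is the pull-back of a class $\alpha\in H^k(C;\mathbb Z_m)$ on one such subcomplex $C\supset p_a(A)$.

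The task $(m,k,C,\alpha)$ was treated at some step $i$. Pulling back to $Z$ the extension given by property 1 yields an extension of $\beta$. By (A), $\dim_{\mathbb Z_m}Z\le k$. This proves the Theorem. ∎

## 6. Complements

### The formulation in extension theory

Levin also states the theorem in an equivalent form, and we recall his deduction. Write $\operatorname{e-dim}Y\le K$ if every map from a closed subset of $Y$ to $K$ extends over $Y$. For a compactum $Y$ and a simply connected CW complex $K$, Dranishnikov [D3] proved that this implies $\dim_{\pi_j(K)}Y\le j$ for all $j\ge2$. He also proved the converse for finite-dimensional $Y$.

Let $K$ be simply connected with finitely generated homotopy groups, and suppose $\operatorname{e-dim}X\le K$. Then $\dim_{\pi_j(K)}Z\le j$ and $H^j(r^{-1}(x);\pi_j(K))=0$ for all $j\ge2$. This follows from the Theorem when $j\le n$, and from $\dim Z\le n$ when $j>n$. Hence $\operatorname{e-dim}Z\le K$, and by obstruction theory every map $r^{-1}(x)\to K$ is null-homotopic.

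### The restriction $k\ge2$ is necessary

Levin asks in [L1] whether the restriction $k\ge2$ can be omitted. For his cell-like theorem he gave a counterexample with $G=\mathbb Q$ in [L2], but that group is not finitely generated. The next proposition gives a negative answer for every $n$; I know of no earlier answer. The use of asphericity to constrain resolutions is in the spirit of Daverman and Dranishnikov [DD].

**Proposition.** *Let $n\ge2$, and let $r:Z\to X$ be a surjective $UV^{n-1}$-map of compacta with $\dim Z\le n$ and $\dim_{\mathbb Z_2}Z\le1$. Then $\dim_{\mathbb Z}X\le n$.*

There are compacta $X$ with $\dim_{\mathbb Z_2}X=1$ and $\dim_{\mathbb Z}X=n+1$, namely Dranishnikov's fundamental compacta of type $(\mathbb Q,n+1)$ [D2, D4]. So the Theorem is false for $k=1$ and $G=\mathbb Z_2$.

*Proof.* Let $\Gamma\cong\mathbb Z_2^{\,n-1}$ act on the torus $(S^1)^n$ by conjugating an even number of coordinates. The quotient is the double of the cube $[0,\pi]^n$, which is $S^n$. Triangulate it by doubling the barycentric subdivision of the cube. The Borel construction $Y=(S^1)^n\times_\Gamma E\Gamma$ is an aspherical CW complex with a natural map $\rho:Y\to S^n$.

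A simplex $\Delta$ of $S^n$ corresponds to a flag of faces of the cube. Let $v$ be the barycentre of the smallest face in this flag. Stabilizers do not decrease along the linear contraction of $\Delta$ to $v$, so the contraction lifts equivariantly to the torus. Thus $\rho^{-1}(\Delta)$ is a $K(\Gamma_v,1)$, where the stabilizer $\Gamma_v$ is a finite sum of copies of $\mathbb Z_2$.

Let $F$ be a fibre of $r$ and let $u:F\to S^n$ be a map. We have $\dim_{\mathbb Z_2}F\le1$. By (A) and induction over the simplices, there is a map $\tilde u:F\to Y$ with $\tilde u(u^{-1}\Delta)\subset\rho^{-1}(\Delta)$ for all $\Delta$. In particular, $\rho\tilde u\simeq u$.

Embed $F$ in the Hilbert cube. Since $F$ is $UV^1$, the map $\tilde u$ extends to a connected open neighbourhood on which it induces the trivial homomorphism of fundamental groups. It therefore lifts to the contractible universal cover of $Y$. Hence $u$ is null-homotopic.

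Since $\dim F\le n$, Hopf's classification theorem gives $H^n(F;\mathbb Z)=0$. The remaining reduced cohomology groups vanish because $F$ is $UV^{n-1}$ and $\dim F\le n$. The Vietoris–Begle theorem now gives
$$H^q(X,A;\mathbb Z)\cong H^q(Z,r^{-1}A;\mathbb Z)=0$$
for all $q>n$ and all closed $A\subset X$. ∎
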